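\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{AssE}{Assumption E}
\newtheorem*{AssL}{Assumption L}
\theoremstyle{definition}
\newtheorem{Defi}{Definition}
\newtheorem{Rem}{Remark}
\newtheorem{CExm}{Counterexample}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\cA{\mathcal A}
\def\cS{\mathcal S}
\def\cP{\mathcal P}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\fB{\mathfrak B}
\def\fD{\mathfrak D}
\def\dd{\,{\rm d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Convergence along mean flows in ergodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

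\begin{abstract}
We homogenize convection-diffusion equations with a non-constant incompressible mean flow of size $\eps^{-1}$ and a microstructure that is only locally stationary and ergodic. The mean field may be any bounded, uniformly continuous, divergence-free field, and the velocity fluctuation needs only a square integrable stream matrix. The convergence is strong, in mean square, and comes with a corrector. This extends the periodic theorem of Holding, Hutridurga and Rauch. Almost sure convergence can fail, and so does the extension to arbitrary ergodic algebras which they suggested. For flows with bounded Jacobian matrix we find the exact condition on the algebra: averages over cubes of size $L$ must converge uniformly up to distances of order $L^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We are concerned with a scalar carried by a fast incompressible flow through a heterogeneous medium. Its density solves
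\begin{equation}\label{eq:intro}
\partial_t u^\eps+\frac1\eps\, b^\eps\cdot\nabla u^\eps-\nabla\cdot(D^\eps\nabla u^\eps)=0
\qquad\text{in }(0,T)\times\R^d .
\end{equation}
The coefficients oscillate on the length scale $\eps$. The local average $\bar b$ of the velocity, called the mean field, varies on the length scale one. In unit time the scalar travels a distance of order $\eps^{-1}$, and the mean flow may stretch it by an exponentially large factor.

A constant mean field can be removed by a change of frame, and this case is well understood. For periodic media see Maru\v si\'c-Paloka and Piatnitski \cite{MP}. Steady random fields of mean zero with a square integrable stream matrix were treated by Oelschl\"ager \cite{Oe} and by Fannjiang and Papanicolaou \cite{FP}. Landim, Olla and Yau \cite{LOY} allowed a space-time ergodic field with a constant mean and a bounded stream matrix, and Fehrman \cite{Fe} reached square integrable stream matrices in the space-time setting. Locally stationary media without a large mean field were studied by Rhodes \cite{Rh}.

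A non-constant mean field was handled by Holding, Hutridurga and Rauch \cite{HHR}. Their theorem is proved for $d=3$ and for coefficients $b(x,x/\eps)$, $D(x,x/\eps)$ that are periodic in the second variable. They assume that the flow $\Phi_\tau$ of $\bar b$ has a Jacobian matrix bounded for all times, and that along its orbits this matrix and the coefficients belong to an ergodic algebra. They conclude that $u^\eps(t,\Phi_{t/\eps}(X))$ converges weakly to the solution of a diffusion equation. Blanc, Bostan and Boyer \cite{BBB} obtained related averaging results without microstructure. Homogenization along flows also appears, for specially designed velocity fields, in the constructions of anomalous diffusion \cite{AV,BSW}. We know of no earlier result that combines a non-constant mean field of order $\eps^{-1}$ with a general ergodic microstructure.

In \cite[Section 7]{HHR} it is suggested that periodicity could be replaced by membership of an arbitrary ergodic algebra with mean value. This is left open there, as are non-autonomous flows and unbounded Jacobian matrices. We settle the first question, and our theorems allow the other two features at the same time. An equation independent of $\eps$ cannot describe the limit in this generality \cite[Section 5]{HHR}. We therefore compare $u^\eps$ with the solution of the equation without microstructure
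\begin{equation}\label{eq:eff}
\partial_t\bar u^\eps+\frac1\eps\,\bar b\Big(\frac t\eps,x\Big)\cdot\nabla\bar u^\eps
-\nabla\cdot\Big(\fB\Big(\frac t\eps,x\Big)\nabla\bar u^\eps\Big)=0,
\qquad \bar u^\eps(0)=u^{in},
\end{equation}
where the deterministic matrix $\fB$ comes from a cell problem. Here is a summary. The precise statements are Theorems \ref{thm:main} and \ref{thm:single}, Counterexample \ref{cex:ergodic} and Proposition \ref{prop:necessary}.

\begin{Thm*}
Let $d\ge2$ and let the medium be locally stationary and ergodic in space-time, with a square integrable stream matrix.
\begin{enumerate}[\rm(i)]
\item For every bounded, uniformly continuous, incompressible mean field,
\[
\E\sup_{0\le t\le T}\|u^\eps(t)-\bar u^\eps(t)\|_{L^2}^2\longrightarrow0 .
\]
Under the hypotheses of \cite{HHR} along the flow, $u^\eps(t,\Phi_{t/\eps}(X))$ converges in the same sense to the solution of the averaged diffusion equation.
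\item Convergence can fail for every realization of a steady ergodic medium, and it can fail in an ergodic algebra, even for a flow covered by \cite{HHR}.
\item For a fixed steady medium with bounded coefficients, convergence holds along all flows with bounded Jacobian matrix (in the sense of Assumption L below) if and only if averages over cubes of size $L$ converge uniformly up to distances of order $L^2$.
\end{enumerate}
\end{Thm*}

The proof rests on the following observation. However strongly the mean flow stretches, $\nabla\bar u^\eps$ carries asymptotically no energy at the scale of the microstructure (Lemma \ref{lem:E}). This allows us to freeze the slow variables and to use finitely many smooth approximate correctors. We add them to $\bar u^\eps$ in divergence form, which keeps the singular time derivative under control. No corrector is ever differentiated in the slow variables.

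Several tools are borrowed. The uniqueness argument for the cell problem is that of \cite{Oe,Fe}. Skew-symmetric flux correctors are classical \cite{JKO}, with a parabolic version in \cite{GS}. Smoothing the gradient in the two-scale expansion goes back to \cite{ZP}. The example in (ii) exploits the failure of the pointwise ergodic theorem for moving averages \cite{AdJ,BJR}.

\medskip\noindent{\bf Outline of the paper:}
\begin{itemize}
\item Section \ref{sec:model} describes the model, and Section \ref{sec:cell} constructs the approximate correctors.
\item Section \ref{sec:hom} states and proves the homogenization theorems.
\item Section \ref{sec:discussion} contains the counterexamples and the converse statements.
\item Section \ref{sec:applications} treats periodic media, ergodic algebras and media with finite range of dependence. Section \ref{sec:conclusion} lists what remains open.
\end{itemize}

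\section{Mathematical model}\label{sec:model}

\subsection{The medium}
Let $d\ge2$, $T>0$ and $0<\eps\le1$. Let $(\theta_{s,y})$ be a jointly measurable, measure preserving, ergodic action of $\R^{1+d}$ on a standard probability space $(\Omega,\mathbb P)$. The medium is \emph{steady} if every $\theta_{s,0}$ is the identity. Derivatives and convolutions act on a function $f$ on $\Omega$ through its realizations $(s,y)\mapsto f(\theta_{s,y}\omega)$. We write $\Pi$ for the conditional expectation given the events invariant under all $\theta_{0,y}$.

Fix an algebra $\cA$ of bounded measurable real functions on $\Omega$. We require that it contain the constants, be closed under uniform limits and under convolution with $C_c^\infty(\R^{1+d})$, and be weak* dense in $L^\infty(\Omega)$. Except in Theorem \ref{thm:single}, one may take all bounded measurable functions. Let $\cS$ be the span of the functions $\kappa*f$ with $\kappa\in C^\infty_c(\R^{1+d})$ and $f\in\cA$. All derivatives of an element of $\cS$ lie in $\cS$, and so are bounded.

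\textsc{Notation:} $\|\cdot\|_\Omega$ and $\|\cdot\|_{L^2}$ are the norms of $L^2(\Omega)$ and $L^2(\R^d)$. The plain symbol $\|\cdot\|$ is the $L^2$ norm in $(t,x)$. We fix $0\le\zeta\in C_c^\infty(B_1)$ with $\int\zeta=1$, and put $\zeta_r=r^{-d}\zeta(\cdot/r)$. For a matrix field, $(\Div H)_i=\sum_j\partial_jH_{ij}$. If $H$ is skew-symmetric and $H$, $\Div H$, $v$, $\nabla v$ are locally square integrable, then in distributions
\begin{equation}\label{eq:skew}
\nabla\cdot\Div H=0,\qquad -\nabla\cdot(H\nabla v)=\Div H\cdot\nabla v .
\end{equation}

\subsection{The equation}
Fix $0<\lambda\le\Lambda$. Let $\cP$ be the set of \emph{frozen coefficients} $p=(\beta,D,H,c)$. Here $\beta\in\R^d$, while $D$, $H$ and $c$ are a symmetric matrix, a skew-symmetric matrix and a vector defined on $\Omega$, with
\[
\lambda I\le D\le\Lambda I,\qquad \|H\|_\Omega+\|\Div_yH\|_\Omega+\|c\|_\Omega\le\Lambda,\qquad \Pi c=0 .
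\]
We give $\cP$ the metric of $\R^d\times L^2(\Omega)$ and write $A=D+H$.

The coefficients are given by a map $p:\R^{1+d}\to\cP$, jointly measurable in $(\tau,x,\omega)$, whose first component is the mean field $\bar b(\tau,x)$. For a function $f(\tau,x,\omega)$ we put
\[
f^\eps(t,x)=f\big(t/\eps,\,x,\,\theta_{t/\eps^2,\,x/\eps}\,\omega\big).
\]
We also write $p_\eps(t,x)=p(t/\eps,x)\in\cP$, which is deterministic. We always assume that $\nabla_x\cdot\bar b=0$ and that $\nabla\cdot c^\eps=0$ almost surely. The problem is
\begin{equation}\label{eq:main}
\cL^\eps u^\eps:=\partial_tu^\eps+\Big(\frac1\eps\bar b^\eps+c^\eps\Big)\cdot\nabla u^\eps-\nabla\cdot(A^\eps\nabla u^\eps)=0,\qquad u^\eps(0)=u^{in}\in L^2(\R^d),
\end{equation}
with deterministic $u^{in}$.

\begin{Rem}\label{rem:form}
By \eqref{eq:skew}, this is \eqref{eq:intro} with the incompressible velocity $\bar b^\eps+\eps\Div(H^\eps)+\eps c^\eps$. The velocity $(\bar b+\Div_yH)^\eps$, which is the form used in \cite{HHR}, corresponds to $c=-\Div_xH$ with the normalization $\Pi H=0$. The choice $c=0$ requires no differentiability in $x$.
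\end{Rem}

\begin{Defi}
An \emph{energy solution} of \eqref{eq:main} is a function $u\in L^2(0,T;H^1)$, weakly continuous from $[0,T]$ to $L^2$, which solves \eqref{eq:main} in distributions and satisfies, for every $t$,
\[
\frac12\|u(t)\|_{L^2}^2+\int_0^t\!\!\int D^\eps\nabla u\cdot\nabla u\le\frac12\|u^{in}\|_{L^2}^2 .
\]
\end{Defi}
In all that follows $\bar b$ is continuous, so the coefficients are almost surely locally square integrable. The Galerkin method with a basis in $C_c^\infty$ then gives an energy solution. For bounded coefficients it is the usual unique weak solution. Our results hold for every energy solution.

\section{The cell problem}\label{sec:cell}

Fix $p=(\beta,D,H,c)\in\cP$. In this section all derivatives are in $(s,y)$. For $e\in\R^d$ the cell problem is formally
\begin{equation}\label{eq:cell}
\partial_s\phi+\beta\cdot\nabla\phi-\nabla\cdot\big(A(e+\nabla\phi)\big)=0 .
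\end{equation}
We solve it approximately, at the level of fluxes. For a vector $\psi$ and a skew-symmetric matrix $\sigma$ with entries in $\cS$, put
\[
\phi=\nabla\cdot\psi,\qquad \cM_p(\psi,\sigma)=A\nabla\phi-\beta\phi-\partial_s\psi-\Div\sigma .
\]
The next lemma is the dual form of the uniqueness of correctors. We follow the truncation method of \cite{Oe,Fe}.

\begin{Lem}\label{lem:dense}
The fields $\cM_p(\psi,\sigma)-\xi$, with $\xi\in\R^d$, are dense in $L^2(\Omega)^d$.
\end{Lem}

\begin{proof}
Let $F$ be orthogonal to all of them, and put $q=A^{\top}F\in L^1(\Omega)^d$. Then $\E F=0$. Take entries of the form $\kappa*f$ in $\psi$ and $\sigma$, move the convolution onto $F$ and $q$, and use the weak* density of $\cA$. This gives, almost surely and in distributions,
\[
\partial_iF_j=\partial_jF_i,\qquad \partial_sF+\nabla(\beta\cdot F+\nabla\cdot q)=0 .
\]
The projection $\Pi$ commutes with the shifts and annihilates spatial derivatives. Hence $\Pi F$ is invariant under all shifts, and $\Pi F=\E F=0$ by ergodicity. The two identities also provide a potential $\Psi$ on $\R^{1+d}$ with $\nabla\Psi=F$ and $\partial_s\Psi+\beta\cdot F+\nabla\cdot q=0$. For $R\ge1$ set
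\[
v_R(s,y)=R^{-1}\Psi(-R^2s,\,Ry-R^2s\beta)-m_R ,
\]
and let $F_R,q_R,D_R,H_R$ be the realizations evaluated at the same point. Then
\[
\nabla v_R=F_R,\qquad \partial_sv_R=\nabla\cdot q_R .
\]
In particular $a_R(s)=\int\zeta v_R(s,\cdot)$ is absolutely continuous, and $v_R\in L^2_{loc}(\R;H^1_{loc})$. We choose the constant $m_R$ so that $a_R(0)=0$.

We claim that $v_R\to0$ in $L^1(\Omega\times(0,1)\times B_1)$. We have $a_R'=-\int q_R\cdot\nabla\zeta$. By stationarity $\E|a_R'(s)|$ does not depend on $s$. It tends to zero by the mean ergodic theorem for the spatial shifts, because $\int\nabla\zeta=0$. Next, the Poincar\'e inequality for $\zeta_\delta*v_R$ gives, for $0<\delta<1$,
\[
\|v_R(s)-a_R(s)\|_{L^2(B_1)}\le C\delta\|F_R(s)\|_{L^2(B_2)}+C\|\zeta_\delta*F_R(s)\|_{L^2(B_1)} .
\]
The expectation of the right side is independent of $s$. Since $\Pi F=0$, its upper limit is at most $C\delta\|F\|_\Omega$. The claim follows.

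By \eqref{eq:skew}, $\partial_sv_R-\nabla\cdot(D_R\nabla v_R)=\Div H_R\cdot\nabla v_R$, and the right side is locally integrable. Let $0\le\vartheta\in C_c^\infty(0,1)$ have integral one. Mollify the equation in $y$, test it with $\vartheta\zeta$ times the hyperbolic tangent of the mollified solution, and remove the mollification. The drift term becomes $\iint\vartheta\zeta\Div H_R\cdot\nabla\log\cosh v_R$, to which we apply \eqref{eq:skew} again. We obtain
\[
\iint\vartheta\zeta\sech^2(v_R)\,D_RF_R\cdot F_R
=\iint\vartheta'\zeta\log\cosh v_R-\iint\vartheta\tanh(v_R)\,q_R\cdot\nabla\zeta .
\]
On $\Omega\times(0,1)\times B_1$ the functions $D_RF_R\cdot F_R$ and $|q_R|$ are integrable, with laws independent of $R$. They are thus uniformly integrable. Taking expectations and letting $R\to\infty$ gives $\E[DF\cdot F]=0$, so $F=0$.
\end{proof}

\begin{Prop}\label{prop:cell}
There are bounded continuous maps $F:\cP\to L^2(\Omega)^{d\times d}$ and $\fB:\cP\to\R^{d\times d}$ such that $\E F=0$ and
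\begin{equation}\label{eq:B}
\fB=\E[A(I+F)],\qquad \fB e\cdot e=\E\big[D(e+Fe)\cdot(e+Fe)\big]\ge\lambda|e|^2 .
\end{equation}
For each $p$ and $e$, the residual $Ae+\cM_p(\psi,\sigma)-\fB e$ can be made arbitrarily small in $L^2(\Omega)$. Moreover, for all $\psi,\sigma,\xi$,
\begin{equation}\label{eq:stable}
\|\nabla\phi-Fe\|_\Omega+|\xi-\fB e|\le C(d,\lambda,\Lambda)\,\|Ae+\cM_p(\psi,\sigma)-\xi\|_\Omega .
\end{equation}
\end{Prop}

\begin{proof}
The fields $\beta\phi$, $\partial_s\psi$ and $\Div\sigma$ have mean zero and are orthogonal to $\nabla\phi$. For instance, $\E[\partial_s\psi\cdot\nabla\phi]=-\E[\phi\,\partial_s\phi]=0$. So $r=Ae+\cM_p(\psi,\sigma)-\xi$ satisfies
\begin{equation}\label{eq:pair}
\E r=\E[A(e+\nabla\phi)]-\xi,\qquad
\E[r\cdot(e+\nabla\phi)]=\E[D(e+\nabla\phi)\cdot(e+\nabla\phi)]-\xi\cdot e .
\end{equation}
Taking $e=0$ gives
\begin{equation}\label{eq:coercive}
\|\nabla\phi\|_\Omega+|\xi|\le C\|\cM_p(\psi,\sigma)-\xi\|_\Omega .
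\end{equation}
By Lemma \ref{lem:dense} there are $(\psi_n,\sigma_n,\xi_n)$ whose residuals $r_n$ tend to zero. By \eqref{eq:coercive} applied to differences, $(\nabla\phi_n,\xi_n)$ converges. The limit is independent of the sequence and linear in $e$, and we call it $(Fe,\fB e)$. The same inequality gives \eqref{eq:stable}, and \eqref{eq:pair} gives \eqref{eq:B}.

Boundedness is \eqref{eq:stable} with $\psi$, $\sigma$, $\xi$ equal to zero. Finally, a triple whose residual has norm less than $\eta$ at $p$ has the same property near $p$, since $\phi$ and $\nabla\phi$ are bounded. With \eqref{eq:stable} this proves continuity.
\end{proof}

We write $\fB(\tau,x)=\fB(p(\tau,x))$. This is the matrix in \eqref{eq:eff}. Likewise $F(\tau,x,\omega)$ is a jointly measurable version of $F(p(\tau,x))$.

\section{Homogenization result}\label{sec:hom}

\subsection{Assumptions}
We work under either of two assumptions. The first is Eulerian and places no condition on the dynamics of $\bar b$.

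\begin{AssE}
The map $p:\R^{1+d}\to\cP$ is uniformly continuous and has relatively compact range.
\end{AssE}

The second is Lagrangian. It allows unbounded mean fields, such as rigid rotations, and coefficients that are only measurable across the orbits.

\begin{AssL}
The field $\bar b$ is uniformly continuous and $\nabla_x\bar b$ is continuous. Its flow, defined by $\partial_\tau\Phi_\tau=\bar b(\tau,\Phi_\tau)$ and $\Phi_0={\rm id}$, is such that $J(\tau,X)=(\nabla\Phi_\tau(X))^{-1}$ is bounded. Every ball contains compact sets $K$, with complement of arbitrarily small measure in the ball, such that
\[
(\tau,X)\mapsto\big(p(\tau,\Phi_\tau(X)),\,J(\tau,X)\big)
\]
is uniformly continuous on $[0,\infty)\times K$ and has relatively compact range there.
\end{AssL}

Under Assumption E, equation \eqref{eq:eff} has bounded coefficients and a unique weak solution. Under Assumption L, we define $\bar u^\eps$ by $\bar u^\eps(t,\Phi_{t/\eps}(X))=\bar v^\eps(t,X)$, where
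\begin{equation}\label{eq:lagr}
\partial_t\bar v^\eps=\nabla\cdot\big(M(t/\eps,X)\nabla\bar v^\eps\big),\quad \bar v^\eps(0)=u^{in},\qquad M(\tau,X)=J\,\fB(\tau,\Phi_\tau(X))\,J^\top .
\end{equation}
This is \eqref{eq:eff} in Lagrangian coordinates. Since $\det J=1$, the maps $\Phi_\tau$ are uniformly bi-Lipschitz and $M$ is uniformly elliptic. In both cases
\begin{equation}\label{eq:energy}
\sup_t\|\bar u^\eps(t)\|_{L^2}+\|\nabla\bar u^\eps\|\le C\|u^{in}\|_{L^2}.
\end{equation}

\begin{Thm}\label{thm:main}
Let Assumption E or Assumption L hold, and let $u^\eps$ be energy solutions of \eqref{eq:main}. Then
\begin{equation}\label{eq:thm}
\lim_{\eps\to0}\E\Big[\sup_{0\le t\le T}\|u^\eps(t)-\bar u^\eps(t)\|_{L^2}^2+\big\|\nabla u^\eps-(I+F^\eps)\nabla\bar u^\eps\big\|^2\Big]=0 .
\end{equation}
Suppose that Assumption L holds and that, for almost every $X$, the limit
\begin{equation}\label{eq:D}
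\fD(X)=\lim_{\ell\to\infty}\frac1\ell\int_0^\ell M(\tau,X)\dd\tau
\end{equation}
exists. Then $\bar v^\eps$ converges in $C([0,T];L^2)\cap L^2(0,T;H^1)$ to the solution of
\begin{equation}\label{eq:limit}
\partial_tu_0=\nabla\cdot(\fD\nabla u_0),\qquad u_0(0)=u^{in},
\end{equation}
and consequently $\E\sup_t\|u^\eps(t,\Phi_{t/\eps}(\cdot))-u_0(t)\|_{L^2}^2\to0$.
\end{Thm}

If the solutions are not chosen measurably in $\omega$, then $\E$ is the outer expectation.

For the second theorem we fix one $\omega\in\Omega$. Let $Q_L=[-L,L]^{1+d}$ and, for $f\in\cA$,
\[
\langle f\rangle_L=\frac1{|Q_L|}\int_{Q_L}f\circ\theta_h\dd h,\qquad
\Delta_f(L,N)=\sup_{|h|\le N}\big|\langle f\rangle_L(\theta_h\omega)-\E f\big| .
\]

\begin{Thm}\label{thm:single}
Suppose that the entries of $D$, $H$, $c$ belong to $\cA$ and are bounded uniformly in $(\tau,x)$, and that $\nabla\cdot c^\eps=0$ at $\omega$ for all $\eps$. In Assumptions E and L, replace $\|\cdot\|_\Omega$ by the supremum norm in the metric of $\cP$. Then, at this $\omega$,
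\begin{equation}\label{eq:single}
\lim_{\eps\to0}\,\sup_{0\le t\le T}\|u^\eps(t)-\bar u^\eps(t)\|_{L^2}=0
\end{equation}
in each of the following cases. The limits are taken as $L\to\infty$ and are required for all $f\in\cA$ and all $N>0$.
\begin{enumerate}[\rm(a)]
\item Assumption E or L holds, and $\Delta_f(L,\infty)\to0$. Under Assumption E, \eqref{eq:single} is then uniform over $\|u^{in}\|_{H^1}\le1$.
\item Assumption E holds, $\bar b$ is uniformly H\"older continuous in $x$, and $\Delta_f(L,L^N)\to0$.
\item Assumption L holds, the medium is steady, and $\Delta_f(L,NL^2)\to0$.
\item Assumption L holds, the medium is steady, $\sup_{\tau\ge0}|\Phi_\tau(0)|<\infty$, and $\Delta_f(L,NL)\to0$.
\end{enumerate}
\end{Thm}

The rest of this section proves the two theorems. It suffices to obtain \eqref{eq:thm} and \eqref{eq:single} along a subsequence of any given sequence $\eps\to0$.

\subsection{Slow variation of the effective solution}
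We extend $\nabla\bar u^\eps$ by zero outside $0<t<T$. For $h=(s,y)$ put $\delta^\eps_hV=V(\cdot+\eps^2s,\cdot+\eps y)-V$. A bounded family $V^\eps$ in $L^2(\R^{1+d})$ is \emph{slowly varying} if $\|\delta_h^\eps V^\eps\|\to0$ for every $h$. We shall use the following two properties of $\bar u^\eps$.
\begin{itemize}
\item[(P1)] For each $\eta>0$ there is a compact $\cK\subset\cP$ with $\limsup_{\eps\to0}\|\mathbf 1_{\{p_\eps\notin\cK\}}\nabla\bar u^\eps\|\le\eta$.
\item[(P2)] For each bounded Lipschitz $\chi:\cP\to\R$, the family $\chi(p_\eps)\nabla\bar u^\eps$ is slowly varying.
\end{itemize}
The next two lemmas hold for either metric on $\cP$.

\begin{Lem}\label{lem:E}
Let Assumption E hold, and let $\varpi_1$, $\varpi_2$ be the moduli of continuity in $x$ of $\bar b$ and $\fB$. For $R\ge d$ and $u^{in}\in H^1$,
\begin{equation}\label{eq:slow}
\sup_{h\in Q_{\sqrt R}}\|\delta_h^\eps\nabla\bar u^\eps\|^2\le C\big(\eps^2R^2+R\varpi_1(\eps R)+\varpi_2(\eps R)+R^{-1}\big)\|u^{in}\|_{H^1}^2 .
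\end{equation}
Properties {\rm(P1)} and {\rm(P2)} hold for every $u^{in}\in L^2$, and also for data that depend on $\eps$ and are bounded in $H^1$.
\end{Lem}

\begin{proof}
Let $|y|\le R$, and write $\delta=\delta^\eps_{(0,y)}$, $w=\delta\bar u^\eps$ and $u_+=\bar u^\eps(\cdot,\cdot+\eps y)$. Then
\[
\partial_tw+\eps^{-1}\bar b^\eps\cdot\nabla w-\nabla\cdot(\fB^\eps\nabla w)
=-\eps^{-1}(\delta\bar b^\eps)\cdot\nabla u_++\nabla\cdot\big((\delta\fB^\eps)\nabla u_+\big).
\]
Test with $w$. The transport term on the left vanishes. The singular factor on the right is cancelled by the bound $\|w\|\le\eps R\|\nabla\bar u^\eps\|$. Using also $\|\nabla w\|\le2\|\nabla\bar u^\eps\|$, we get
\begin{equation}\label{eq:space}
\lambda\|\nabla w\|^2\le\tfrac12\eps^2R^2\|\nabla u^{in}\|_{L^2}^2+\big(R\varpi_1(\eps R)+2\varpi_2(\eps R)\big)\|\nabla\bar u^\eps\|^2 .
\end{equation}
This handles spatial shifts.

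Let $U=\zeta_{\eps R}*\nabla\bar u^\eps$. Averaging over $y$ shows that $\lambda\|U-\nabla\bar u^\eps\|^2$ is also bounded by the right side of \eqref{eq:space}. By \eqref{eq:eff} and \eqref{eq:energy}, on $(0,T)$ we have
\[
\|\partial_tU\|\le C\eps^{-2}R^{-1}\|u^{in}\|_{L^2},\qquad \sup_t\|U(t)\|_{L^2}\le C(\eps R)^{-1}\|u^{in}\|_{L^2}.
\]
Hence $\|\delta^\eps_{(s,0)}U\|^2\le C(s^2+|s|)R^{-2}\|u^{in}\|_{L^2}^2$, where the term $|s|$ comes from the two ends of the time interval. This proves \eqref{eq:slow}.

The field $\fB$ is uniformly continuous by Proposition \ref{prop:cell}. Letting $\eps\to0$ and then $R\to\infty$ shows that $\nabla\bar u^\eps$ is slowly varying for data bounded in $H^1$. A fixed datum in $L^2$ follows by density and \eqref{eq:energy}. The shift by $h$ moves $(t/\eps,x)$ by $\eps h$, so $\delta^\eps_h\chi(p_\eps)\to0$ uniformly. This gives (P2), and (P1) is immediate.
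\end{proof}

\begin{Lem}\label{lem:L}
Let Assumption L hold. Consider a sequence $\eps\to0$ along which $M^\eps=M(t/\eps,X)$ has a weak* limit $\fD(t,X)$, and let $u_0$ solve \eqref{eq:limit}. Along this sequence $\bar v^\eps\to u_0$ in $C([0,T];L^2)\cap L^2(0,T;H^1)$, and {\rm(P1)} and {\rm(P2)} hold.
\end{Lem}

\begin{proof}
Put $w=\bar v^\eps-u_0$ and $k^\eps=(M^\eps-\fD)\nabla u_0$. Then
\begin{equation}\label{eq:avg}
\frac12\|w(t)\|_{L^2}^2+\frac1C\int_0^t\|\nabla w\|_{L^2}^2\le-\int_0^t\!\!\int k^\eps\cdot\nabla w .
\end{equation}
By the Arzel\`a--Ascoli theorem on the sets $K$, the family $\{M(\tau,\cdot)\}_{\tau\ge0}$ is relatively compact in $L^2_{loc}$. So, up to an arbitrarily small error in $L^2$ that is uniform in $\eps$, we may replace $k^\eps$ by $\zeta_r*((M^\eps-\fD)\Xi)$. Here $\Xi\in C_c^\infty((0,T)\times\R^d)^d$ is close to $\nabla u_0$ and $r$ is small. The divergence of this field is bounded, has fixed compact support, and tends weakly to zero. The functions $w$ are relatively compact in $L^2(0,T;L^2_{loc})$ by the Aubin--Lions lemma. Integrating by parts, we find that the right side of \eqref{eq:avg} tends to zero, uniformly in $t$. This proves the convergence.

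It follows that $\nabla\bar u^\eps(t,x)=J^\top(t/\eps,X)\nabla u_0(t,X)+o(1)$ in $L^2$, where $X=\Phi_{t/\eps}^{-1}(x)$. Choosing $K$ to carry most of $|\nabla u_0|^2$ gives (P1). Now replace $\nabla u_0$ by $\Xi$, and extend $\chi(p(\tau,\Phi_\tau(X)))J^\top$ from $[0,\infty)\times K$ to a uniformly continuous function whose entries obey the same bounds. We see that, up to an error whose $L^2$ norm has arbitrarily small upper limit,
\begin{equation}\label{eq:W}
\chi(p_\eps)\nabla\bar u^\eps\approx W\big(t,\,t/\eps,\,\Phi_{t/\eps}^{-1}(x)\big).
\end{equation}
Here $W(t,\tau,X)$ is bounded, uniformly continuous, and zero for $(t,X)$ outside a compact subset of $(0,T)\times\R^d$.

The speed $\bar b(\tau,\Phi_\tau(X))$ is bounded in $\tau\ge0$ at any point of $K$. Since $\bar b$ is uniformly continuous and $\Phi_\tau$ is uniformly Lipschitz,
\begin{equation}\label{eq:speed}
|\partial_\tau\Phi_\tau(X)|\le C(1+|X|)\qquad(\tau\ge0).
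\end{equation}
On the support of the right side of \eqref{eq:W}, which has bounded measure, a shift by $(\eps^2s,\eps y)$ therefore moves the arguments of $W$ by $O(\eps)$. This gives (P2).
\end{proof}

Every sequence $\eps\to0$ has a subsequence as in Lemma \ref{lem:L}. If \eqref{eq:D} exists, the whole family $M^\eps$ converges weak* to $\fD(X)$. This proves the assertion about $\bar v^\eps$ in Theorem \ref{thm:main}.

\subsection{Choice of test functions}\label{ssec:test}
Fix $\eta>0$ and take $\cK$ from (P1). From now on $C$ is independent of $\eta$ and $\eps$, and $C_\eta$ is independent of $\eps$.

A vector field with $\Pi c=0$ is a limit in $L^2(\Omega)$ of fields $\Div_y\Gamma$ with $\Gamma\in\cS^{d\times d}$. Indeed, anything orthogonal to these fields is invariant under spatial shifts. By this fact, Proposition \ref{prop:cell} and compactness, we can cover $\cK$ by finitely many open balls $\mathcal U_j\subset\cP$ with centres $p_j$, and find $\psi_{jk},\sigma_{jk},\Gamma_j$ with entries in $\cS$, such that the residuals
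\[
r_{j0}(p)=c-\Div_y\Gamma_j,\qquad r_{jk}(p)=Ae_k+\cM_p(\psi_{jk},\sigma_{jk})-\fB(p)e_k\quad(1\le k\le d)
\]
satisfy
\begin{equation}\label{eq:res}
\|r_j(p)\|_\Omega\le\eta\quad\text{for all }p\in\mathcal U_j,\qquad\text{where } r_j=(r_{j0},\dots,r_{jd}).
\end{equation}
Take Lipschitz functions $\chi_j\ge0$ vanishing outside $\mathcal U_j$, with $\sum\chi_j\le1$ everywhere and $\sum\chi_j=1$ on $\cK$. Fix $\kappa\in C_c^\infty(\R^{1+d})$ of integral one, let $\kappa_\eps=\eps^{-d-2}\kappa(t/\eps^2,x/\eps)$, and define the deterministic fields
\[
V_j=\chi_j(p_\eps)\nabla\bar u^\eps,\qquad V_*=\nabla\bar u^\eps-\sum_jV_j,\qquad G_j=\kappa_\eps*V_j .
\]
By (P1), $\limsup\|V_*\|\le\eta$. The derivatives of $\kappa$ have integral zero, so (P2) and dominated convergence give
\begin{equation}\label{eq:G}
\|G_j-V_j\|\to0,\qquad \|(\eps^2\partial_t)^a(\eps\nabla)^nG_j\|\to0\quad\text{if }a+n\ge1 .
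\end{equation}
Since $\bar b$ is uniformly continuous, $|\bar b^\eps|\le C_\eta$ on the supports of $V_j$ and $G_j$. Our test function is
\begin{equation}\label{eq:z}
z=\bar u^\eps+\eps^2\sum_{j,k}\nabla\cdot(\psi_{jk}^\eps G_{jk})
=\bar u^\eps+\sum_{j,k}\big(\eps\phi_{jk}^\eps G_{jk}+\eps^2\psi_{jk}^\eps\cdot\nabla G_{jk}\big),
\end{equation}
where $\phi_{jk}=\nabla_y\cdot\psi_{jk}$ and $G_{jk}$ is the $k$th component of $G_j$. The inequality $\sup_t\|g(t)\|_{L^2}^2\le2\|g\|\|\partial_tg\|$, applied to $\eps G_j$ and $\eps^2\nabla G_j$, shows with \eqref{eq:G} that
\begin{equation}\label{eq:close}
\sup_\omega\sup_t\|z(t)-\bar u^\eps(t)\|_{L^2}\to0 .
\end{equation}

\subsection{Singular terms}
Put $m=1+|A|+|c|$ and
\[
\cN=\sum_j\big(|G_j-V_j|+\eps|G_j|+\eps|\nabla G_j|+\eps^2|\nabla^2G_j|+\eps^2|\partial_tG_j|\big).
\]
The function $\cN$ is deterministic, and $\|\cN\|\to0$ by \eqref{eq:G}.

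\begin{Lem}\label{lem:residual}
We have $\cL^\eps z=\nabla\cdot g_1+g_0$ in distributions, where
\begin{equation}\label{eq:g}
|g_0|+|g_1|\le C\sum_j|r_j^\eps||V_j|+Cm^\eps|V_*|+C_\eta m^\eps\cN
\end{equation}
and $r_j^\eps$ is formed from $r_j(p(\tau,x))$.
\end{Lem}

\begin{proof}
We sum over $j$ and $k$, and write $O(\cN)$ for terms bounded pointwise by $C_\eta\cN$. From \eqref{eq:z} and incompressibility,
\begin{align}
\nabla z&=V_*+(e_k+\nabla_y\phi_{jk})^\eps V_{jk}+O(\cN),\label{eq:gradz}\\
\partial_t(z-\bar u^\eps)&=\nabla\cdot\big[(\partial_s\psi_{jk})^\eps V_{jk}+O(\cN)\big],\notag\\
\eps^{-1}\bar b^\eps\cdot\nabla(z-\bar u^\eps)&=\nabla\cdot\big[\bar b^\eps\phi_{jk}^\eps V_{jk}+O(\cN)\big],\notag\\
c^\eps\cdot\nabla(z-\bar u^\eps)&=\nabla\cdot\big[c^\eps\,O(\cN)\big].\notag
\end{align}
Together with \eqref{eq:eff}, these give
\[
\cL^\eps z=\nabla\cdot\Big[-(r_{jk}+\Div_y\sigma_{jk})^\eps V_{jk}+(\fB^\eps-A^\eps)V_*+m^\eps O(\cN)\Big]+c^\eps\cdot\nabla\bar u^\eps .
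\]
Now $(\Div_y\sigma_{jk})^\eps V_{jk}=\eps\Div(\sigma_{jk}^\eps G_{jk})+O(\cN)$, and the first term on the right is divergence free. Finally,
\[
c^\eps\cdot\nabla\bar u^\eps=c^\eps\cdot V_*+r_{j0}^\eps\cdot V_j+\nabla\cdot\big(\eps(\Gamma_j^\eps)^\top G_j\big)+O(\cN),
\]
and $\eps(\Gamma_j^\eps)^\top G_j=O(\cN)$.
\end{proof}

\begin{Lem}\label{lem:relative}
Almost surely, every energy solution satisfies
\[
\sup_t\|u^\eps(t)-z(t)\|_{L^2}^2+\|\nabla(u^\eps-z)\|^2\le C\big(\|u^{in}-z(0)\|_{L^2}^2+\|g_0\|^2+\|g_1\|^2\big).
\]
In the setting of Theorem \ref{thm:single} this holds at the given $\omega$.
\end{Lem}

\begin{proof}
First let $\varphi\in C^1_c([0,T]\times\R^d)$ and $w=u^\eps-\varphi$. Expand $\|w(t)\|_{L^2}^2$, and use the energy inequality for $\|u^\eps(t)\|_{L^2}^2$ and the weak formulation for $\int u^\eps(t)\varphi(t)$. The drift $v=\eps^{-1}\bar b^\eps+c^\eps$ satisfies $\int\varphi\,v\cdot\nabla u^\eps=-\int w\,v\cdot\nabla\varphi$. Also $H^\eps\nabla u^\eps\cdot\nabla\varphi=-H^\eps\nabla\varphi\cdot\nabla w$. Therefore
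\begin{equation}\label{eq:relative}
\frac12\|w(t)\|_{L^2}^2+\lambda\int_0^t\|\nabla w\|_{L^2}^2\le\frac12\|w(0)\|_{L^2}^2-\int_0^t\langle\cL^\eps\varphi,w\rangle_{H^{-1},H^1}.
\end{equation}

With $\eps$ fixed, we now approximate $z$. There are deterministic $\bar u_n\in C_c^1$ converging to $\bar u^\eps$ in $C([0,T];L^2)\cap L^2(0,T;H^1)$, such that $(\partial_t+\eps^{-1}\bar b^\eps\cdot\nabla)(\bar u_n-\bar u^\eps)\to0$ in $L^2(0,T;H^{-1})$. Under Assumption E this is the usual density theorem. Under Assumption L, apply that theorem to $\bar v^\eps$ and change variables. The smooth function $z-\bar u^\eps$ and its first derivatives are dominated by a deterministic $L^2$ function, and $\bar b^\eps$ is bounded on its support. Cutting it off at $|x|\sim n$ and adding $\bar u_n$ gives $\varphi_n\in C^1_c$ which converge to $z$ in the same sense.

Moreover $|\nabla(\varphi_n-z)|$ is bounded by deterministic functions tending to zero in $L^2$. By stationarity, $\E\|m^\eps\nabla(\varphi_n-z)\|^2\to0$. Along a subsequence we thus have $\cL^\eps\varphi_n\to\cL^\eps z$ in $L^2(0,T;H^{-1})$ almost surely. When $m$ is bounded there is no exceptional set. So \eqref{eq:relative} holds for $\varphi=z$, and Young's inequality finishes the proof.
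\end{proof}

\subsection{Homogenized problem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\sum\chi_j\le1$,
\begin{equation}\label{eq:convex}
\Big(\sum_j|r_j^\eps||V_j|\Big)^2\le\sum_j|r_j^\eps|^2\chi_j(p_\eps)|\nabla\bar u^\eps|^2 .
\end{equation}
The functions $\chi_j(p_\eps)$, $\nabla\bar u^\eps$, $V_*$ and $\cN$ are deterministic. Stationarity, \eqref{eq:res} and \eqref{eq:g} therefore give
\[
\E\big[\|g_0\|^2+\|g_1\|^2\big]\le C\eta^2\|\nabla\bar u^\eps\|^2+C\|V_*\|^2+C_\eta\|\cN\|^2 .
\]
By \eqref{eq:gradz},
\[
\nabla z-(I+F^\eps)\nabla\bar u^\eps=\sum_{j,k}(\nabla_y\phi_{jk}-Fe_k)^\eps V_{jk}-F^\eps V_*+O(\cN),
\]
and by \eqref{eq:stable} its mean square norm obeys the same bound. Lemma \ref{lem:relative} and \eqref{eq:close} now show that the upper limit of the expectation in \eqref{eq:thm} is at most $C\eta^2$. Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

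\begin{proof}[Proof of Theorem \ref{thm:single}]
Carry out the construction of Subsection \ref{ssec:test} in the supremum metric. Take the balls so small that $|r_j(p)-r_j(p_j)|\le\eta$ everywhere on $\Omega$ for $p\in\mathcal U_j$. The functions $f_j=|r_j(p_j)|^2$ belong to $\cA$ and satisfy $\E f_j\le\eta^2$. In \eqref{eq:convex} we may replace $|r_j^\eps|^2$ by $2f_j^\eps+2\eta^2$. As $m$ is bounded, the previous proof applies at the given $\omega$ once we know that
\begin{equation}\label{eq:weighted}
\iint(f^\eps-\E f)\,\mu^\eps\dd x\dd t\to0,\qquad\text{where } f=f_j,\quad \mu^\eps=\chi_j(p_\eps)|\nabla\bar u^\eps|^2 .
\end{equation}
Moving the average from $f$ onto $\mu^\eps=V_j\cdot\nabla\bar u^\eps$ gives
\begin{equation}\label{eq:move}
\Big|\iint(f-\langle f\rangle_L)^\eps\mu^\eps\Big|\le\frac{C\sup|f|}{|Q_L|}\int_{Q_L}\big(\|\delta_h^\eps V_j\|+\|\delta_h^\eps\nabla\bar u^\eps\|\big)\dd h .
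\end{equation}

(a) For fixed $L$ the right side of \eqref{eq:move} tends to zero by (P2). So the integral in \eqref{eq:weighted} is at most $C\Delta_f(L,\infty)+o(1)$ in modulus, and we let $L\to\infty$. Under Assumption E, Lemma \ref{lem:E} allows data that depend on $\eps$ and are bounded in $H^1$. This gives the uniformity.

(b) Let $\alpha$ be the H\"older exponent. Take $R=\eps^{-\gamma}$ with $0<\gamma<\alpha/(1+\alpha)$, and $L=\sqrt R$. The right side of \eqref{eq:slow} tends to zero, and $\eps L\to0$. By density of $H^1$, the right side of \eqref{eq:move} tends to zero as well.

Next test \eqref{eq:eff} with $\varrho\bar u^\eps$, where $0\le\varrho\le1$ vanishes for $|x|\le\eps^{-2}/2$, equals one for $|x|\ge\eps^{-2}$, and satisfies $|\nabla\varrho|\le C\eps^2$. This gives
\[
\iint_{|x|\ge\eps^{-2}}|\nabla\bar u^\eps|^2\le C\int\varrho|u^{in}|^2+C\eps\to0 .
\]
On the remaining region $|(t/\eps^2,x/\eps)|\le C\eps^{-3}\le L^N$ for a suitable $N$ and small $\eps$. There $|\langle f\rangle_L^\eps-\E f|\le\Delta_f(L,L^N)\to0$.

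(c) and (d) Fix $t$ and put $a_\eps=\Phi_{t/\eps}(0)$. We have $|a_\eps|\le C/\eps$ by \eqref{eq:speed}, and $|a_\eps|\le C$ in case (d). Apply the hypothesis with $L=r/\eps$, where $r>0$ is arbitrary. It shows that the average of $f^\eps(a_\eps+\cdot)$ over any fixed cube tends to $\E f$. Hence $f^\eps(a_\eps+\cdot)\to\E f$ weak* in $L^\infty(\R^d)$.

By \eqref{eq:W}, used for $\chi_j$ and for the constant one, we may replace $\mu^\eps$ by the scalar product of two functions of the form \eqref{eq:W}, with an arbitrarily small error in $L^1$. As functions of $x-a_\eps$, these products are bounded, equicontinuous and supported in a fixed ball. They thus lie in a compact subset of $L^1(\R^d)$, on which weak* convergence is uniform. Dominated convergence in $t$ gives \eqref{eq:weighted}.
\end{proof}

\begin{Rem}\label{rem:countable}
Taking $\eta=1/n$, we see that case (b) uses the hypothesis only for countably many $f\in\cA$. These depend on the coefficients but not on $\omega$.
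\end{Rem}

\section{Discussion of assumptions}\label{sec:discussion}

Shear flows show that square integrability of the stream matrix is sharp, already when $\bar b=0$; see \cite{FP}. We examine the restrictions that come from the mean flow.

\subsection{Ergodicity does not give almost sure convergence}

\begin{CExm}\label{cex:ergodic}
Choose $P_n$ with $\log P_n\ge n2^{n+6}$ and with the numbers $1/P_n$ rationally independent. Let $\Omega=\prod_{n\ge1}\R/P_n\Z$ with Haar measure, and $\theta_{s,y}\omega=(\omega_n+y_2)_n$. This medium is steady and ergodic. Let $a_n:\R/P_n\Z\to[0,1]$ be $1$-Lipschitz, equal to one within distance $2^{-n-3}P_n$ of the origin, and zero beyond distance $2^{-n-2}P_n$. Put
\[
a(\omega)=1+\sup_na_n(\omega_n),\qquad D=aI,\qquad H=0,\qquad c=0 .
\]
Then $\E a\le3/2$. With $g(x_1)=\frac12\log(1+x_1^2)$, take
\[
\bar b=e_1+g'(x_1)e_2,\qquad \Phi_\tau(X)=X+\tau e_1+\big(g(X_1+\tau)-g(X_1)\big)e_2 .
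\]
The matrix $J$ is bounded. As $|\tau|\to\infty$, it has a limit $J_\infty(X)$, and $\bar b(\Phi_\tau(X))\to e_1$. So Assumptions E and L hold. For $d=3$ all hypotheses of \cite{HHR} hold too, except periodicity in $y$.

The limit \eqref{eq:D} is $\fD=J_\infty\fB_\infty J_\infty^\top$, where $\fB_\infty=\fB(e_1,aI,0,0)$. The two formulas in \eqref{eq:B} and the Cauchy--Schwarz inequality give $\fB_\infty e\cdot e\le\frac32|e|^2$. Let $u^{in}\ne0$ and $v^\eps(t,X)=u^\eps(t,\Phi_{t/\eps}(X))$. By Theorem \ref{thm:main}, $v^\eps\to u_0$ in mean square.

Now fix \emph{any} $\omega$. Take $\ell_n\in[P_n,2P_n)$ congruent to $-\omega_n$, define $L_n$ by $L_n\log L_n=\ell_n$, and let $\eps_n=1/L_n$. Since $L_n\ge\sqrt{P_n}$, we have $nL_n\le2^{-n-4}P_n$. Hence
\[
a^{\eps_n}=2\quad\text{on the strip }|x_2-\log(1/\eps_n)|\le n .
\]
For fixed $t>0$ and $X$, the second component of $\Phi_{t/\eps}(X)$ is $\log(1/\eps)+O(1)$. The diffusion matrix in the equation for $v^{\eps_n}$ therefore converges pointwise and boundedly to $2J_\infty J_\infty^\top$. By the energy estimate \eqref{eq:avg}, $v^{\eps_n}$ converges in $C([0,T];L^2)$ to the solution $u_*$ with this matrix.

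If $u_*=u_0$, the two energy identities give $\iint(2J_\infty J_\infty^\top-\fD)\nabla u_0\cdot\nabla u_0=0$, which forces $u^{in}=0$. So \eqref{eq:single} fails at every $\omega$. Along some deterministic sequence $v^\eps\to u_0$ almost surely. Hence, for almost every $\omega$, the family $v^\eps$ has no limit, even weakly.

This also gives a counterexample in an ergodic algebra. The closed algebra generated by the constants and the translates of $y\mapsto a(\theta_{0,y}\omega)$ is separable and consists of uniformly continuous functions. By Birkhoff's theorem, for almost every $\omega$ each of its elements has a mean value, equal to the corresponding expectation. Its Besicovitch space then embeds isometrically in $L^2(\Omega)$, compatibly with translations, so the algebra is ergodic. Thus the theorem of \cite{HHR} does not extend to all ergodic algebras.
\end{CExm}

\subsection{Necessity of uniform averages}
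The conditions in parts (a) and (c) of Theorem \ref{thm:single} cannot be weakened.

\begin{Prop}\label{prop:necessary}
Let the medium be steady, and fix $\omega$ and $f\in\cA$.
\begin{enumerate}[\rm(i)]
\item If $\Delta_f(L,\infty)\not\to0$, there is a matrix $D$ with entries in $\cA$ for which \eqref{eq:single} does not hold uniformly over $\|u^{in}\|_{H^1}\le1$, with $\bar b=0$.
\item If $\Delta_f(L,NL^2)\not\to0$ for some $N$, then \eqref{eq:single} fails for some such $D$, some $u^{in}\in C_c^\infty$ and some mean field $\bar b=\bar b(\tau)$.
\end{enumerate}
In both cases $H=0$, $c=0$, and Assumptions E and L hold in the supremum norm.
\end{Prop}

\begin{proof}
We may assume that $\E f=0$ and $|f|\le1$. Choose $L_n\to\infty$ and $y_n$ such that $\langle f\rangle_{L_n}(\theta_{0,y_n}\omega)$ stays away from zero, with $|y_n|\le NL_n^2$ in case (ii). Put $\eps_n=1/L_n$. Along a subsequence, the functions $f_n(x)=f(\theta_{0,y_n+x/\eps_n}\omega)$ converge weak* to some $f_\infty\ne0$.

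There is $g\in C_c^\infty$ with $\int f_\infty|\nabla g|^2\ne0$. Indeed, take $g=k^{-1}\varphi\cos(kx_1)$ with $\int f_\infty\varphi^2\ne0$ and $k$ large. Let $U(t)=e^{t\Delta}g$. Choosing first $t_1\le T$ small and then $t_0\in(0,t_1)$ small, we can arrange that
\begin{equation}\label{eq:gap}
\Big|\int_{t_0}^{t_1}\!\!\int f_\infty\nabla U(t)\cdot\nabla U(t_1-t)\Big|>t_0\|\nabla g\|_{L^2}^2 .
\end{equation}
Let $D=(1+\nu f)I$ with $0<\nu\le1/2$. By \eqref{eq:stable} with $\psi=0$, $\sigma=0$ and $\xi=e$, we have $\|F\|_\Omega=O(\nu)$. So $\fB=I+\nu\E[fF]=I+O(\nu^2)$, uniformly in $\beta$.

In case (i), take the data $g(\cdot-\eps_ny_n)$. In case (ii), take the datum $g$ and pass to a subsequence with $t_0L_{n+1}\ge2t_1L_n$. Since $|\eps_ny_n|\le NL_n$, there is a smooth curve $\gamma$ with $\gamma(0)=0$, with $\gamma'$ and $\gamma''$ bounded, and with $\gamma=\eps_ny_n$ on $[t_0L_n,t_1L_n]$. Take $\bar b=\gamma'$.

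In either case, let $v_n$ and $\bar v_n$ be $u^{\eps_n}$ and $\bar u^{\eps_n}$ in the translated frame. Both have initial value $g$. The diffusivity for $v_n$ is $1+\nu\hat f_n(t,x)$, where $|\hat f_n|\le1$ and $\hat f_n=f_n$ for $t_0\le t\le t_1$. Energy estimates give $\|\nabla(v_n-U)\|=O(\nu)$ and $\|\bar v_n(t_1)-U(t_1)\|_{L^2}=O(\nu^2)$, uniformly in $n$. Testing the equation for $v_n$ with $U(t_1-t)$ then yields
\[
\int(v_n-\bar v_n)(t_1)\,g=-\nu\int_0^{t_1}\!\!\int\hat f_n\nabla U(t)\cdot\nabla U(t_1-t)+O(\nu^2).
\]
By \eqref{eq:gap}, for small fixed $\nu$ this stays away from zero as $n\to\infty$.
\end{proof}

\subsection{Uniform continuity of the mean field}

\begin{CExm}
A smooth bounded mean field does not suffice in Theorem \ref{thm:main}. Let $d=2$, $\Omega=\R/2\pi\Z$, $\theta_{s,y}\omega=\omega+y_2$, $D=I$, $c=0$ and $H_{12}=-\cos\omega$. Fix $0\ne u^{in}\in H^1$. We construct
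\[
\bar b(\tau,x)=\sum_n\vartheta_n(\tau)\sin(x_2/\eps_n)\,e_1
\]
inductively, starting from $\tau_1=0$. Each $\vartheta_n\in C_c^\infty(\tau_n,\tau_{n+1})$ satisfies $|\vartheta_n|\le1$ and $\int\vartheta_n=0$.

Let $U_n(\tau)$ be $u^{in}$ transported by the first $n-1$ terms. Its $H^1$ norm is bounded by some $C_n\ge1$, and it equals $u^{in}$ for $\tau\ge\tau_n$. Choose $\eps_n$ so that $t_n=\eps_n(\tau_n+1)\le T/(2nC_n^2)$. Then choose $\tau_{n+1}$ and $\vartheta_n$ with $\vartheta_n=1$ on $[\tau_n+1,T/\eps_n]$.

For $\eps=\eps_n$, the $n$th term can be absorbed into a bounded stream matrix. The energy estimate for $u^\eps-U_n(t/\eps)$ gives $\|u^\eps(t_n)-u^{in}\|_{L^2}^2\le CC_n^2t_n\to0$. On $[t_n,T]$ the total velocity is the periodic shear $2\cos(\omega/2)\sin(x_2/\eps+\omega/2)e_1$. Hence $u^{\eps_n}(T)$ converges to the solution at time $T$ of the heat equation with matrix ${\rm diag}(1+2\cos^2(\omega/2),1)$. This limit depends on $\omega$, so no deterministic family approximates $u^\eps$ in mean square.
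\end{CExm}

\section{Applications to particular media}\label{sec:applications}

\subsection{Locally periodic coefficients}
Take $\Omega=\T^d$, $\cA=C(\T^d)$ and $\omega=0$. Then $\Delta_f(L,\infty)\to0$. For a field $b(x,y)$ that is divergence free in each variable, put
\[
H_{ij}=\Delta_y^{-1}(\partial_{y_j}b_i-\partial_{y_i}b_j),\qquad c=-\Div_xH .
\]
Then $b=\bar b+\Div_yH$, and by Remark \ref{rem:form} equation \eqref{eq:main} is the equation of \cite{HHR}. The approximate correctors converge in $H^1(\T^d)$ to the solution $\phi$ of \eqref{eq:cell}, which is the cell problem of \cite{HHR}. Since $\int H\nabla_y\phi=\int(\bar b-b)\phi$, our $\fB$ is the matrix so denoted there.

Suppose that the assumptions of \cite[Section 4.2]{HHR} hold, with an algebra $\cA_0$ in the variable $\tau$. We understand $b\in C^1$ to include bounded derivatives, and vector valued $L^\infty$ spaces in the sense of Bochner. The fields $H$ and $c$ are convolutions in $y$ of $b$ and $\nabla_xb$ with integrable kernels, and $(\nabla_xb)\circ\Phi_\tau=\nabla_X(b\circ\Phi_\tau)J$. So the entries of $p\circ\Phi_\tau$ and $J$ are measurable functions of $X$ with values in the uniform closure of $\cA_0\otimes C(\T^d)$. Lusin's theorem gives Assumption L in the supremum norm.

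By the Stone--Weierstrass theorem, on compact sets of coefficients $\fB$ is a uniform limit of polynomials in point values of the coefficients. Hence the entries of $M(\cdot,X)$ lie in $\cA_0$, and \eqref{eq:D} exists. Theorem \ref{thm:single}(a) and Lemma \ref{lem:L} now give the theorem of \cite{HHR} in every dimension $d\ge2$, with strong convergence in $C([0,T];L^2)$ in place of weak $\Sigma$-convergence.

\subsection{Ergodic algebras}
Let $\cA_1$ be a separable ergodic algebra with mean value on $\R^d$. Take for $\Omega$ its spectrum, for $\mathbb P$ the measure representing the mean, for $\omega$ the evaluation at the origin, and $\cA=C(\Omega)\simeq\cA_1$.

The existence of the mean value says exactly that $\Delta_f(L,NL)\to0$ for all $N$. By Theorem \ref{thm:single}(d), the extension suggested in \cite{HHR} therefore holds in every such algebra when the orbits are bounded. By Theorem \ref{thm:single}(c) and Proposition \ref{prop:necessary}(ii), it holds for all coefficients satisfying Assumption L if and only if $\Delta_f(L,NL^2)\to0$ for all $f$ and $N$. Almost periodic and weakly almost periodic functions have a uniform mean \cite{Eb}. For them, Theorem \ref{thm:single}(a) applies along every bounded, uniformly continuous, incompressible mean field.

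\subsection{Finite range of dependence}
Suppose that the medium is generated by a random field with finite range of dependence, in space-time or, in the steady case, in space. Let $\cA$ be the uniform closure of the bounded functions that depend on the field in a bounded region.

For such a local function $f$, the unit cells of a large cube fall into boundedly many classes, within each of which the cell averages are independent. Hoeffding's inequality gives $\mathbb P(|\langle f\rangle_L-\E f|>\delta)\le Ce^{-L/C}$ with $C=C(f,\delta)$. Sum over integers $L$ and integer points $|h|\le L^N$, and apply the Borel--Cantelli lemma. Rounding $L$ and $h$ changes an average by $O(1/L)$, so $\Delta_f(L,L^N)\to0$ almost surely for every $N$. This passes to uniform limits.

By Theorem \ref{thm:single}(b) and Remark \ref{rem:countable}, for coefficients as in that theorem the convergence is then almost sure along every H\"older continuous mean field allowed by Assumption E.

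\section{Conclusion}\label{sec:conclusion}

For convergence in mean square, the microstructure can be averaged out under ergodicity alone, whatever the dynamics of the mean flow. For a single realization the flow matters, because it selects the part of the medium that the scalar visits.

The condition on the realization is exact for steady media under Assumption L, and also for convergence that is uniform in the data. Its necessity in the first case uses time-dependent mean fields, and autonomous ones might need less. We have not determined the smallest power $N$ that suffices in Theorem \ref{thm:single}(b). Nor have we treated single realizations with an unbounded stream matrix. Incompressibility is used throughout, in the energy estimates and in Lemma \ref{lem:dense}.

\begin{thebibliography}{99}

\bibitem{AdJ} M.~A. Akcoglu and A.~del Junco, Convergence of averages of point transformations, \emph{Proc. Amer. Math. Soc.} 49 (1975), 265--266.

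\bibitem{AV} S.~Armstrong and V.~Vicol, Anomalous diffusion by fractal homogenization, \emph{Ann. PDE} 11 (2025).

\bibitem{BJR} A.~Bellow, R.~Jones and J.~Rosenblatt, Convergence for moving averages, \emph{Ergodic Theory Dynam. Systems} 10 (1990), 43--62.

\bibitem{BBB} T.~Blanc, M.~Bostan and F.~Boyer, Asymptotic analysis of parabolic equations with stiff transport terms by a multi-scale approach, \emph{Discrete Contin. Dyn. Syst.} 37 (2017); arXiv:1512.04099.

\bibitem{BSW} J.~Burczak, L.~Sz\'ekelyhidi, Jr. and B.~Wu, Scalar anomalous dissipation and optimal regularity via iterated homogenization, arXiv:2604.13912.

\bibitem{Eb} W.~F. Eberlein, Abstract ergodic theorems and weak almost periodic functions, \emph{Trans. Amer. Math. Soc.} 67 (1949), 217--240.

\bibitem{FP} A.~Fannjiang and G.~Papanicolaou, Diffusion in turbulence, \emph{Probab. Theory Related Fields} 105 (1996), 279--334.

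\bibitem{Fe} B.~Fehrman, Stochastic homogenization with space-time ergodic divergence-free drift, \emph{Ann. Probab.} 52 (2024); arXiv:2207.14555.

\bibitem{GS} J.~Geng and Z.~Shen, Convergence rates in parabolic homogenization with time-dependent periodic coefficients, \emph{J. Funct. Anal.} 272 (2017), 2092--2113.

\bibitem{HHR} T.~Holding, H.~Hutridurga and J.~Rauch, Convergence along mean flows, \emph{SIAM J. Math. Anal.} 49 (2017); arXiv:1603.00424.

\bibitem{JKO} V.~V. Jikov, S.~M. Kozlov and O.~A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{LOY} C.~Landim, S.~Olla and H.-T. Yau, Convection-diffusion equation with space-time ergodic random flow, \emph{Probab. Theory Related Fields} 112 (1998), 203--220.

\bibitem{MP} E.~Maru\v si\'c-Paloka and A.~Piatnitski, Homogenization of a nonlinear convection-diffusion equation with rapidly oscillating coefficients and strong convection, \emph{J. London Math. Soc.} 72 (2005), 391--409.

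\bibitem{Oe} K.~Oelschl\"ager, Homogenization of a diffusion process in a divergence-free random field, \emph{Ann. Probab.} 16 (1988), 1084--1126.

\bibitem{Rh} R.~Rhodes, Homogenization of locally stationary diffusions with possibly degenerate diffusion matrix, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009), 981--1001.

\bibitem{ZP} V.~V. Zhikov and S.~E. Pastukhova, On operator estimates for some problems in homogenization theory, \emph{Russ. J. Math. Phys.} 12 (2005), 515--524.

\end{thebibliography}

\end{document}
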